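\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\oC}{\overline{C}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Moment and correlation bounds: a short proof]
{Moment and correlation bounds for parabolic stochastic PDEs on bounded domains: a short proof}
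\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Candil, Chen and Lee on nonlinear
parabolic stochastic PDEs on a bounded Lipschitz domain with measure-valued
initial data. These comprise existence, uniqueness, moment bounds and two-sided
correlation bounds under Dirichlet or Neumann conditions, with refinements near
the boundary of a $C^{1,\alpha}$-domain. All upper bounds come from one
contraction estimate. All lower bounds come from a one-step growth inequality on
a small ball, followed by H\"older's inequality. The argument also improves the
Gaussian constants and removes a positivity assumption from the upper
correlation bound.
\end{abstract}

\keywords{Stochastic heat equation; parabolic Anderson model; Lipschitz domain;
rough initial conditions; two-point correlation; weighted norm.}
\subjclass[2020]{60H15, 35R60}

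\maketitle
\tableofcontents

\section{Introduction and main results}

Let $U\subset\R^d$ be a bounded, connected, open set with Lipschitz boundary, and
let $\mathscr L=-\sum_{i,j}\partial_i(a_{ij}\partial_j)$, where the matrix
$[a_{ij}]$ is symmetric, H\"older continuous and uniformly elliptic on $U$. This
paper concerns the \emph{stochastic partial differential equation}
\begin{equation}\label{E:spde}
  \begin{dcases}
    \partial_t u(t,x)+\mathscr L u(t,x)=\lambda\,\sigma(t,x,u(t,x))\,\dot W(t,x), & t>0,\ x\in U,\\
    u(0,\cdot)=\nu,
  \end{dcases}
\end{equation}
with homogeneous Dirichlet or Neumann boundary condition. Here $\lambda>0$, and
$\nu$ is a deterministic, locally finite, signed measure on $U$. The hypotheses
on $\dot W$ and $\sigma$ are those of Candil, Chen and Lee~\cite{CCL}.

\begin{assumption}\label{A:f}
  $\dot W$ is a centered Gaussian noise with covariance $\delta(t-s)f(x-y)$,
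  where $f$ is nonnegative and nonnegative definite. For some $C_f>0$ and
  $0<\beta<2\wedge d$,
  \[
    C_f^{-1}|x-y|^{-\beta}\le f(x-y)\le C_f|x-y|^{-\beta},\qquad x,y\in U.
  \]
\end{assumption}

\begin{assumption}\label{A:sigma}
  $\sigma$ is deterministic and measurable, $\sigma(t,x,0)=0$, and
  $u\mapsto\sigma(t,x,u)$ is Lipschitz with a constant $L_\sigma>0$ that does not
  depend on $(t,x)$.
\end{assumption}

Both assumptions are in force throughout. The lower bounds require in addition
that, for some $l_\sigma>0$,
\begin{equation}\label{E:lsigma}
  \sigma(t,x,u)\,\sigma(t,x',u')\ge l_\sigma^2\,uu'
  \qquad\text{for all $t>0$, $x,x'\in U$ and $u,u'\in\R$.}
\end{equation}
This covers the two cases treated in~\cite{CCL}: the cone condition
$\sigma(t,x,u)\ge l_\sigma|u|$, and the \emph{parabolic Anderson model}
$\sigma(t,x,u)=u$, for which $l_\sigma=1$.

\medskip

On the whole space, Chen and Dalang~\cite{CD} and Chen and Kim~\cite{CK} handled
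measure-valued data by summing a series of iterated space-time convolutions. On
intervals and balls, moment bounds for bounded data are due to Foondun and
Nualart~\cite{FN} and Nualart~\cite{Nua}. Candil, Chen and Lee~\cite{CCL} brought
the series method to Lipschitz domains and proved the theorems considered here.
The same method has since been adapted to the torus~\cite{COV} and to compact
manifolds~\cite{CNO}. Most of the work in~\cite{CCL} goes into estimating the
$n$-th term of the series. From above, this takes iterated time integrals and
Gamma function asymptotics. From below, it takes $n$ nested time windows and
volume bounds for intersections of cones and balls. Our purpose is to prove the
same theorems without estimating these terms.

For the upper bounds, we measure a random field against the Gaussian majorant
that appears in the conclusion. In this norm the equation is a contraction, which
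gives existence, uniqueness and the moment bounds at once. The closest earlier
argument is that of Huang~\cite{Hua}, who used the solution of the heat equation
on $\R^d$ as a weight; the exponential weight in time is as in Foondun and
Khoshnevisan~\cite{FK}. On a domain we replace the heat kernel by a majorant that
satisfies a pointwise product inequality. Inequalities of this kind are familiar
from perturbation theory; see Zhang~\cite{Zha}, Riahi~\cite{Ria07}, and Bogdan and
Szczypkowski~\cite{BS}. Ours combines the Brownian bridge identity, used for this
purpose in~\cite{CD,CK,CCL}, with a variant of the comparison of boundary factors
in~\cite[proof of Lemma~7.1]{CCL}.

For the lower bounds, we work directly with the correlation function. On a ball of
radius $r\asymp(\lambda l_\sigma)^{-2/(2-\beta)}$, its infimum is multiplied by at
least $e$ in each time step $r^2$. Entering and leaving the ball costs a Gaussian
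factor with a poor constant. H\"older's inequality then repairs the constant, by
interpolation with the elementary bound that comes from $\inf f>0$. Localization
to small balls is a known source of moment lower bounds: see Foondun, Liu and
Omaba~\cite{FLO}, Hu and Wang~\cite{HW}, and Baudoin et al.~\cite{BCH,BCCK} for
bounded data, and the proof of~\cite[Proposition~6.5]{CCL}. The positivity of
$\inf f$ is also exploited in~\cite{COV}. What we add is the one-step form of the
localization and the interpolation, which together handle rough data and all the
boundary conditions in one argument.

We quote only the basic properties of the Walsh integral, the cone property of
Lipschitz domains, and the published heat kernel bounds from which~\cite{CCL} also
starts. They are stated in Section~\ref{S:Prelim}.

\subsection{Main results}

Let $G$ be the heat kernel of $\mathscr L$ for the chosen boundary condition. Let
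$\mu_1$ be the first Dirichlet eigenvalue and $\Phi_1>0$ its $L^2$-normalized
eigenfunction. With the constants of Section~\ref{SS:Kernel}, put
$(\mu,c,c')=(\mu_1,c_1,c_2)$ in the Dirichlet case and $(\mu,c,c')=(0,c_3,c_4)$ in
the Neumann case. Write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and set
\begin{gather*}
  \Lambda(a)\coloneqq a+a^{\frac{2}{2-\beta}},\qquad
  g_b(t,x)\coloneqq\frac{e^{-b|x|^2/t}}{1\wedge t^{d/2}},\qquad
  U_\eps\coloneqq\{x\in U:\dist(x,\partial U)>\eps\},\\
  J_{b,\eps}(t,x)\coloneqq\int_{U_\eps}g_b(t,x-y)\,|\nu|(\ud y),\qquad
  J_b\coloneqq J_{b,0}.
\end{gather*}
The positive constants $C$ and $\oC$ may change from line to line. They may depend
on $U$, $\mathscr L$, $f$ and the auxiliary parameters $b,\eps,\eta$, but not on
$t,x,x',p,\lambda,\sigma$ or $\nu$.

\begin{theorem}\label{T:Ex}
  Let $|\nu|(U)<\infty$. Under either boundary condition, \eqref{E:spde} has a
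  random field solution $u$ such that
  \begin{equation}\label{E:Lp}
    \|u(t,x)\|_p\le C e^{t\left(C\Lambda(p\lambda^2L_\sigma^2)-\mu\right)}J_c(t,x),
    \qquad t>0,\ x\in U,\ p\ge2.
  \end{equation}
  It is the only solution for which $\|u(t,x)\|_2\le C_TJ_c(t,x)$ on
  $(0,T]\times U$ for every $T>0$. If $\nu$ has a bounded density, then
  $\|u(t,x)\|_p$ is bounded on $(0,T]\times U$ for all $T>0$ and $p\ge2$.
\end{theorem}

\begin{theorem}[Two-point correlation]\label{T:Corr}
  Let $u$ be as in Theorem~\ref{T:Ex}.
  \begin{enumerate}
    \item[(i)] For all $t>0$ and $x,x'\in U$,
      \[
        |\E(u(t,x)u(t,x'))|\le
        Ce^{2t\left(C\Lambda(\lambda^2L_\sigma^2)-\mu\right)}J_c(t,x)J_c(t,x').
      \]
    \item[(ii)] Suppose that $\nu\ge0$ and that~\eqref{E:lsigma} holds, and fix
      $\eta>0$. In the Dirichlet case, let $0<\eps\le1$. In the Neumann case,
      assume the heat kernel bound~\eqref{E:GN-lower} and let $\eps=0$. Then, for
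      all $t>0$ and $x,x'\in U_\eps$,
      \[
        \E(u(t,x)u(t,x'))\ge
        \oC e^{2t\left(\oC\Lambda(\lambda^2l_\sigma^2)-\mu\right)}
        e^{-\eta\frac{|x-x'|^2}{t}}J_{c'+\eta,\eps}(t,x)J_{c'+\eta,\eps}(t,x').
      \]
      In the Dirichlet case one may take $\oC\le\eps$, so that $\oC\to0$ as
      $\eps\to0$.
  \end{enumerate}
\end{theorem}

For a smoother boundary, the bounds reflect the Dirichlet condition, and $\nu$ may
have infinite mass. Define
\begin{equation}\label{E:Psi}
  \Psi(t,x)\coloneqq1\wedge\frac{\Phi_1(x)}{1\wedge\sqrt t},\qquad
  J^*_b(t,x)\coloneqq\int_U\Psi(t,y)g_b(t,x-y)\,|\nu|(\ud y).
\end{equation}

\begin{theorem}\label{T:C1a}
  Consider the Dirichlet condition on a bounded $C^{1,\alpha}$-domain $U$, where
  $\alpha>0$. Suppose that $\int_U\Phi_1\,\ud|\nu|<\infty$. Fix $0<b<c_1$ and
  $\eta>0$. Then the following hold for all $t>0$, $x,x'\in U$ and $p\ge2$.
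  \begin{enumerate}
    \item[(i)] Equation~\eqref{E:spde} has a random field solution $u$, which does
      not depend on $b$, and
      \[
        \|u(t,x)\|_p\le
        Ce^{t\left(C\Lambda(p\lambda^2L_\sigma^2)-\mu_1\right)}\Psi(t,x)J_b^*(t,x).
      \]
      It is the only solution for which $\|u(t,x)\|_2\le C_T\Psi(t,x)J_b^*(t,x)$
      on $(0,T]\times U$ for every $T>0$.
    \item[(ii)] We have
      \[
        |\E(u(t,x)u(t,x'))|\le
        Ce^{2t\left(C\Lambda(\lambda^2L_\sigma^2)-\mu_1\right)}
        \prod_{v=x,x'}\Psi(t,v)J_b^*(t,v).
      \]
    \item[(iii)] If $\nu\ge0$ and~\eqref{E:lsigma} holds, then
      \[
        \E(u(t,x)u(t,x'))\ge
        \oC e^{2t\left(\oC\Lambda(\lambda^2l_\sigma^2)-\mu_1\right)}
        e^{-\eta\frac{|x-x'|^2}{t}}\prod_{v=x,x'}\Psi(t,v)J_{c_2+\eta}^*(t,v).
      \]
  \end{enumerate}
\end{theorem}

\begin{corollary}\label{C:Prod}
  Let $U=U_1\times\dots\times U_m$ and
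  $\mathscr L=\mathscr L_1+\dots+\mathscr L_m$, where $U_i$ is a bounded
  $C^{1,\alpha_i}$-domain and $\mathscr L_i$ is an operator on $U_i$ of the above
  type. All parts of Theorem~\ref{T:C1a} remain true when $\Psi(t,x)$ is replaced
  by $\prod_i\Psi^{U_i}(t,x_i)$. Here $\Phi_1(x)=\prod_i\Phi_1^{U_i}(x_i)$,
  $\mu_1=\sum_i\mu_1^{U_i}$, $c_1=\min_ic_1^{U_i}$ and $c_2=\max_ic_2^{U_i}$.
\end{corollary}

\begin{remark}\label{R:Compare}
  These statements give Theorems~1.4, 1.5 and~1.7 and Corollary~1.9
  of~\cite{CCL}. To recover the constants there, take $b=2c_1/3$ and
  $\eta=\min(16c,11c')$, and note that $J_{b,\eps}$ and $J_b^*$ decrease in $b$.
  In particular, the uniqueness class in Theorem~\ref{T:C1a} contains the one
  defined by $J^*_{c_1}$. The upper correlation bounds in~\cite{CCL} assume that
  $u\ge0$ or that $\sigma(t,x,u)=u$; neither is needed here.

  The hypothesis $\nu\ge0$ in Theorem~\ref{T:C1a}(iii) is not written
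  in~\cite[Theorem~1.7(iii)]{CCL}, but the proof there uses it. Without it the
  inequality is false; see Example~\ref{Eg:Signed}.
\end{remark}

\subsection{Outline of the paper}

Section~\ref{S:Prelim} lists the quoted facts. Section~\ref{S:Upper} contains the
contraction argument and ends with the proof of Theorem~\ref{T:Ex}.
Section~\ref{S:Lower} contains the lower bound and ends with the proof of
Theorem~\ref{T:Corr}. Both arguments allow a boundary factor, so
Section~\ref{S:C1a} obtains Theorem~\ref{T:C1a} and Corollary~\ref{C:Prod} by
checking their hypotheses for $\Psi$.

\section{Preliminaries}\label{S:Prelim}

\subsection{Mild solutions}

The kernel $G$ is nonnegative and symmetric, and it satisfies the
Chapman--Kolmogorov equation. Hence
\[
  P_hF(x,x')\coloneqq\iint_{U^2}G(h,x,z)G(h,x',z')F(z,z')\,\ud z\,\ud z'
\]
defines a positivity preserving semigroup. We write
$v^{\otimes2}(z,z')=v(z)v(z')$, and $fF$ stands for $f(z-z')F(z,z')$.

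By a \emph{random field} we mean a jointly measurable process on
$(0,\infty)\times U$ that is adapted to the completed filtration of the noise. For
a random field $v$, consider the Walsh integral~\cite{Wal,Dal}
\[
  Sv(t,x)\coloneqq\int_0^t\!\int_UG(t-s,x,z)\,v(s,z)\,W(\ud s,\ud z).
\]
For $p\ge2$, Burkholder's inequality~\cite[Theorem~B.1]{Kho}, together with the
Minkowski and Cauchy--Schwarz inequalities, gives
\begin{equation}\label{E:BDG}
  \|Sv(t,x)\|_p^2\le4p\int_0^tP_{t-s}\big[f\,\|v(s,\cdot)\|_p^{\otimes2}\big](x,x)\,\ud s.
\end{equation}
If the right-hand side is finite for all $(t,x)$, then $Sv$ is well defined and
centered, and it has a version that is a random field (see~\cite{SY} for
measurability in a parameter). Moreover,
\begin{equation}\label{E:Ito}
  \E\big(Sv(t,x)Sv(t,x')\big)
  =\int_0^tP_{t-s}\big[f\,\E\, v(s,\cdot)^{\otimes2}\big](x,x')\,\ud s.
\end{equation}

\begin{definition}
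  Write $\sigma(u)$ for the field $\sigma(s,z,u(s,z))$, and let
  $J(t,x)\coloneqq\int_UG(t,x,y)\,\nu(\ud y)$. A random field $u$ is a
  \emph{solution} of~\eqref{E:spde} if, for every $(t,x)$, the Walsh integral
  $S\sigma(u)(t,x)$ is defined in $L^2(\Omega)$ and
  $u(t,x)=J(t,x)+\lambda S\sigma(u)(t,x)$ a.s.
\end{definition}

\subsection{A geometric property of the domain}

Every point of a bounded Lipschitz domain is the vertex of an open cone of fixed
height and aperture that lies in the domain~\cite[Theorem~1.2.2.2]{Gri}.
Truncating this cone and inscribing a ball in it, we obtain $\kappa_0>0$ such that
\begin{equation}\label{E:Ball}
  U\cap B(x,R)\text{ contains an open ball of radius $2\kappa_0R$}
  \qquad\text{for all $x\in U$ and $0<R\le1$.}
\end{equation}
Property~\eqref{E:Ball} passes to a product of $m$ domains: apply it in each factor
with $R/\sqrt m$ in place of $R$.

\subsection{Heat kernel estimates}\label{SS:Kernel}

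For $b>0$ and a measurable function $\psi:(0,\infty)\times U\to[0,1]$, define
\[
  q_b^\psi(t,x,y)\coloneqq e^{-\mu t}\psi(t,x)\psi(t,y)g_b(t,x-y),\qquad
  w_b^\psi(t,x)\coloneqq\int_Uq_b^\psi(t,x,y)\,|\nu|(\ud y).
\]
Thus $w_b^1=e^{-\mu t}J_b$ and $w_b^\Psi=e^{-\mu t}\Psi J_b^*$.

\begin{proposition}[{\cite[Theorem~2.1, Remark~1 and (1.2)]{Ria13};
  \cite[Theorem~3.2.9]{Dav}}]\label{P:G}
  There are constants $c_1,c_2,c_3,C>0$ such that the following hold on
  $(0,\infty)\times U^2$.
  \begin{enumerate}
    \item[(i)] In the Dirichlet case,
      $C^{-1}q_{c_2}^{1\wedge\Phi_1}\le G\le Cq_{c_1}^1$, and $\Phi_1$ is bounded
      away from zero on each $U_\eps$ with $\eps>0$.
    \item[(ii)] In the Dirichlet case on a $C^{1,\alpha}$-domain,
      \[
        C^{-1}q_{c_2}^\Psi\le G\le Cq_{c_1}^\Psi
        \qquad\text{and}\qquad
        C^{-1}\dist(x,\partial U)\le\Phi_1(x)\le C\dist(x,\partial U).
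      \]
    \item[(iii)] In the Neumann case, $G\le Cq_{c_3}^1$.
  \end{enumerate}
\end{proposition}

As in~\cite{CCL}, the lower bound in the Neumann case is proved under the
hypothesis that, for some $c_4>0$,
\begin{equation}\label{E:GN-lower}
  G\ge C^{-1}q_{c_4}^1.
\end{equation}
Our results hold for any values of $c_1,\dots,c_4$ for which these estimates are
valid.

\section{Existence, uniqueness and the \texorpdfstring{$p$}{p}-th moment bounds}\label{S:Upper}

Given $h,s>0$ and $x,y\in U$, write
\begin{equation}\label{E:Bridge}
  t=h+s,\qquad\tau=\frac{hs}{t},\qquad\zeta=\frac{sx+hy}{t}.
\end{equation}

\begin{lemma}\label{L:Gauss}
  Let $b>0$.
  \begin{enumerate}
    \item[(i)] $g_b(h,x-z)\,g_b(s,z-y)\le g_b(t,x-y)\,g_b(\tau,z-\zeta)$ for all
      $z\in\R^d$.
    \item[(ii)] For $\theta\in\{0,\beta\}$, and uniformly in $\tau>0$ and
      $\zeta,z'\in\R^d$,
      \[
        \int_Ug_b(\tau,z-\zeta)\,|z-z'|^{-\theta}\,\ud z\le C(1\wedge\tau)^{-\theta/2}.
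      \]
  \end{enumerate}
\end{lemma}

\begin{proof}
  (i) Completing the square in $z$ gives
  \[
    \frac{|x-z|^2}{h}+\frac{|z-y|^2}{s}=\frac{|x-y|^2}{t}+\frac{|z-\zeta|^2}{\tau}.
  \]
  It remains to check that $(1\wedge t)(1\wedge\tau)\le(1\wedge h)(1\wedge s)$. If
  $h,s\le1$, use $t\tau=hs$. Otherwise, use $\tau\le h\wedge s$.

  (ii) For $\theta=0$, use the Gaussian integral if $\tau\le1$ and the finite
  volume of $U$ if $\tau>1$. For $\theta=\beta$, put $\ell=1\wedge\sqrt\tau$. The
  region $|z-z'|>\ell$ contributes at most $C\ell^{-\beta}$, by the case
  $\theta=0$. Since $g_b\le\ell^{-d}$ and $\beta<d$, the rest contributes at most
  $C\ell^{-d}\ell^{d-\beta}$.
\end{proof}

\begin{definition}\label{D:Adm}
  We call $q=q_b^\psi$ an \emph{admissible majorant} if $\psi>0$, $G\le Cq$, and
  \begin{equation}\label{E:Adm}
    G(h,x,z)\,q(s,z,y)\le C\,q(t,x,y)\,g_{b/2}(\tau,z-\zeta)
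  \end{equation}
  for all $h,s>0$ and $x,y,z\in U$, in the notation~\eqref{E:Bridge}.
\end{definition}

\begin{lemma}\label{L:Key}
  Let $q_b^\psi$ be an admissible majorant and let $w=w_b^\psi$. For all
  $\gamma,t>0$ and $x,x'\in U$,
  \[
    \int_0^te^{-2\gamma(t-s)}P_{t-s}\big[f\,w(s,\cdot)^{\otimes2}\big](x,x')\,\ud s
    \le C\big(\gamma^{-1}+\gamma^{-\frac{2-\beta}{2}}\big)\,w(t,x)\,w(t,x').
  \]
\end{lemma}

\begin{proof}
  Let $h=t-s$ and $\theta\in\{0,\beta\}$. Integrate~\eqref{E:Adm} against
  $|z-z'|^{-\theta}\,\ud z$ using Lemma~\ref{L:Gauss}(ii), and then against
  $|\nu|(\ud y)$. This gives
  \[
    \int_UG(h,x,z)\,w(s,z)\,|z-z'|^{-\theta}\,\ud z\le C(1\wedge\tau)^{-\theta/2}w(t,x).
  \]
  Use this with $\theta=\beta$ for the $z$-integral in $P_h$, and then with
  $\theta=0$ for the $z'$-integral:
  \[
    P_h\big[f\,w(s,\cdot)^{\otimes2}\big](x,x')\le C(1\wedge\tau)^{-\beta/2}\,w(t,x)\,w(t,x').
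  \]
  With $k=h\wedge s$ we have $\tau\ge k/2$ and $h\ge k$. Therefore
  \[
    \int_0^te^{-2\gamma h}(1\wedge\tau)^{-\beta/2}\,\ud s
    \le4\int_0^\infty e^{-2\gamma k}\big(1+k^{-\beta/2}\big)\,\ud k
    \le C\big(\gamma^{-1}+\gamma^{-\frac{2-\beta}{2}}\big).\qedhere
  \]
\end{proof}

\begin{proposition}\label{P:Upper}
  Let $q_b^\psi$ be an admissible majorant, and suppose that $w=w_b^\psi$ is
  finite. The iterates $u_0=J$, $u_{n+1}=J+\lambda S\sigma(u_n)$ converge at each
  $(t,x)$, in every $L^p(\Omega)$, to a solution $u$ of~\eqref{E:spde}, and
  \begin{equation}\label{E:Upper}
    \|u(t,x)\|_p\le Ce^{Ct\Lambda(p\lambda^2L_\sigma^2)}\,w(t,x),\qquad p\ge2.
  \end{equation}
  Any solution $v$ such that $\|v(t,x)\|_2\le C_Tw(t,x)$ on $(0,T]\times U$ for
  every $T>0$ is a version of $u$.
\end{proposition}

\begin{proof}
  The case $\nu=0$ is trivial, so we may assume that $w>0$. For $p\ge2$,
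  $\gamma>0$ and $T\in(0,\infty]$, let
  \[
    N_T(v)\coloneqq\sup_{0<t<T,\ x\in U}\frac{\|v(t,x)\|_p}{e^{\gamma t}\,w(t,x)}.
  \]
  By~\eqref{E:BDG}, Assumption~\ref{A:sigma} and Lemma~\ref{L:Key}, there is a
  constant $C_0$ such that, whenever $N_T(v)$ and $N_T(v')$ are finite,
  \[
    N_T\big(\lambda S\sigma(v)-\lambda S\sigma(v')\big)^2
    \le C_0\,p\lambda^2L_\sigma^2\big(\gamma^{-1}+\gamma^{-\frac{2-\beta}{2}}\big)N_T(v-v')^2.
  \]
  Choose $\gamma=\Lambda(8C_0p\lambda^2L_\sigma^2)$. The factor on the right is
  then at most $\frac18+\frac18$, so
  \begin{equation}\label{E:Contr}
    N_T\big(\lambda S\sigma(v)-\lambda S\sigma(v')\big)\le\tfrac12N_T(v-v').
  \end{equation}
  Since $\sigma(0)=0$ and $|J|\le Cw$, we get $N_\infty(u_0)\le C$ and
  $N_\infty(u_{n+1}-u_n)\le C2^{-n-1}$. Hence $u_n(t,x)$ converges a.s.\ and in
  $L^p(\Omega)$. Let $u$ be the pointwise limit, set to zero where there is none.
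  It is a random field, it does not depend on $p$, and
  $N_\infty(u-u_n)\le C2^{-n}$. By~\eqref{E:Contr}, $u$ is a solution, and
  $N_\infty(u)\le2C$ gives~\eqref{E:Upper}.

  Finally, take $p=2$ and $T<\infty$. For $v$ as in the statement, $N_T(u-v)$ is
  finite. By~\eqref{E:Contr} it is at most half of itself, so it is zero.
\end{proof}

\subsection{Proof of Theorem~\ref{T:Ex}}

By Proposition~\ref{P:G}, $G\le Cq_c^1$. Lemma~\ref{L:Gauss}(i) and the inequality
$g_c\le g_{c/2}$ then show that $q_c^1$ is admissible. Since
$w_c^1=e^{-\mu t}J_c$ is finite, Proposition~\ref{P:Upper} gives existence,
\eqref{E:Lp} and uniqueness. If $\nu$ has a bounded density, then $J_c$ is bounded
by Lemma~\ref{L:Gauss}(ii) with $\theta=0$, which gives the last assertion. \qed

\section{The two-point correlation function}\label{S:Lower}

In Sections~\ref{SS:Two} and~\ref{SS:Growth}, we assume that $\nu\ge0$,
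that~\eqref{E:lsigma} holds, and that $u$ is given by Proposition~\ref{P:Upper}.
We write
\[
  \rho_t(x,x')\coloneqq\E(u(t,x)u(t,x')),\qquad
  a\coloneqq\lambda^2l_\sigma^2,\qquad
  f_0\coloneqq C_f^{-1}(\operatorname{diam}U)^{-\beta},
\]
so that $f(z-z')\ge f_0$ on $U^2$.

\subsection{Two inequalities for the correlation function}\label{SS:Two}

\begin{lemma}\label{L:rho}
  For all $t,s,h>0$,
  \begin{align}
    \rho_t&\ge e^{f_0at}\,J(t,\cdot)^{\otimes2}\ge0,\label{E:Easy}\\
    \rho_{s+h}&\ge P_h\rho_s+a\int_0^hP_{h-k}[f\rho_{s+k}]\,\ud k.\label{E:Restart}
  \end{align}
\end{lemma}

\begin{proof}
  Let $\rho^n_t=\E\,u_n(t,\cdot)^{\otimes2}$. By~\eqref{E:Ito}
  and~\eqref{E:lsigma},
  \[
    \rho_t^{n+1}\ge J(t,\cdot)^{\otimes2}+a\int_0^tP_{t-s}[f\rho_s^n]\,\ud s,
  \]
  where the integral converges absolutely by Lemma~\ref{L:Key}. Since $f\ge f_0$
  and $P_{t-s}J(s,\cdot)^{\otimes2}=J(t,\cdot)^{\otimes2}\ge0$, induction gives
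  $\rho_t^n\ge J(t,\cdot)^{\otimes2}\sum_{j\le n}(f_0at)^j/j!$. Letting
  $n\to\infty$ proves~\eqref{E:Easy}.

  Next, put $F_s=\lambda^2f\,\E\,\sigma(u)(s,\cdot)^{\otimes2}$, so that
  $F_s\ge af\rho_s\ge0$. By~\eqref{E:Ito},
  $\rho_t=J(t,\cdot)^{\otimes2}+\int_0^tP_{t-k}F_k\,\ud k$. The semigroup property
  and Tonelli's theorem give
  $\rho_{s+h}=P_h\rho_s+\int_0^hP_{h-k}F_{s+k}\,\ud k$, and~\eqref{E:Restart}
  follows.
\end{proof}

\subsection{Growth on a small ball}\label{SS:Growth}

The domain and the boundary condition enter only through the following
assumption. In this subsection, constants may depend on $\kappa$.

\begin{assumption}\label{A:Low}
  There are a set $V\subset U$, a number $\kappa\in(0,1]$ and a measurable function
  $\phi:(0,\infty)\times U\to[0,1]$, nonincreasing in time, such that:
  \begin{enumerate}
    \item[(a)] $G\ge\kappa\,q_{c'}^\phi$;
    \item[(b)] for all $t>0$ and $x\in V$, and with $R=1\wedge\sqrt t$, the set
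      $U\cap B(x,R)$ contains a ball of radius $\kappa R$ on which
      $\phi(t,\cdot)\ge\kappa$.
  \end{enumerate}
\end{assumption}

Write $w_b=w_b^\phi$. By~(a) and~\eqref{E:Easy},
\begin{equation}\label{E:Low1}
  \rho_t(x,x')\ge\kappa^2e^{f_0at}\,w_{c'}(t,x)\,w_{c'}(t,x').
\end{equation}
The next lemma gives the faster growth rate that holds for large $a$, with worse
Gaussian constants.

\begin{lemma}\label{L:Growth}
  Under Assumption~\ref{A:Low}, there is a constant $A>0$ with the following
  property. Define $r$ by $ar^{2-\beta}=A$. If $x\in V$, $x'\in U$ and
  $r\le\kappa(1\wedge\sqrt t)$, then
  \begin{equation}\label{E:Low2}
    \rho_t(x,x')\ge C^{-1}e^{\frac{t}{4r^2}}\,e^{-48c'\frac{|x-x'|^2}{t}}\,
    w_{6c'}(t,x)\,w_{6c'}(t,x').
  \end{equation}
\end{lemma}

\begin{proof}
  Put $R=1\wedge\sqrt t$, and for the moment let $r$ be any number in
  $(0,\kappa R]$. By~(b), there is a ball $B\subset U\cap B(x,R)$ of radius $r$ on
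  which $\phi(h,\cdot)\ge\kappa$ for all $h\le t$. Let
  $M(s)\coloneqq\inf_{B\times B}\rho_s\ge0$.

  \medskip\noindent\emph{Step 1: growth in time $r^2$.}
  Let $r^2/3\le h\le r^2$ and $y,z\in B$. Then $h\le1\wedge t$ and
  $|y-z|^2\le12h$, so~(a) gives $G(h,z,y)\ge\kappa^3e^{-\mu-12c'}r^{-d}$. Hence
  \[
    P_h\one_{B\times B}\ge c_*\one_{B\times B},\qquad r^2/3\le h\le r^2,
  \]
  where $c_*>0$ depends only on $\kappa,\mu,c'$ and $d$. The first term
  in~\eqref{E:Restart} now shows that $\rho_{s+k}\ge c_*M(s)\one_{B\times B}$ for
  $r^2/3\le k\le2r^2/3$. Insert this in the second term of~\eqref{E:Restart}, with
  $h=r^2$. Since $f\ge(4C_f)^{-1}r^{-\beta}$ on $B\times B$, we obtain
  \[
    M(s+r^2)\ge a\cdot\frac{r^2}{3}\cdot\frac{r^{-\beta}}{4C_f}\cdot c_*^2\,M(s).
  \]
  Set $A=12eC_f/c_*^2$. When $ar^{2-\beta}=A$, this reads
  \begin{equation}\label{E:Step}
    M(s+r^2)\ge e\,M(s),\qquad s>0.
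  \end{equation}

  \medskip\noindent\emph{Step 2: entering and leaving the ball.}
  Put $D=|x-x'|^2/t$. Let $z\in B$, $v\in\{x,x'\}$ and $y\in U$. Since
  $|z-x|^2\le t$, we have $|z-y|^2\le2|v-y|^2+4t(1+D)$. For $t/3\le h\le t$, it
  follows from~(a) that
  \[
    G(h,z,y)\ge\kappa^2e^{-\mu h}\phi(t,y)\,g_{3c'}(t,z-y)
    \ge C^{-1}e^{-\mu h-12c'D}\,\phi(t,y)\,g_{6c'}(t,v-y).
  \]
  We use this twice. Integrating against $\nu(\ud y)$ with $h=t/3$, and
  using~\eqref{E:Easy}, we get
  \begin{equation}\label{E:In}
    M(t/3)\ge C^{-1}e^{-2\mu t/3-24c'D}\prod_{v=x,x'}\int_U\phi(t,y)\,g_{6c'}(t,v-y)\,\nu(\ud y).
  \end{equation}
  Taking $y=v$ and integrating over $z\in B$, we get, for $t/3\le h\le2t/3$,
  \begin{equation}\label{E:Out}
    P_h\one_{B\times B}(x,x')\ge C^{-1}e^{-4\mu t/3-24c'D}\,(r/R)^{2d}\,\phi(t,x)\,\phi(t,x').
  \end{equation}

  \medskip\noindent\emph{Step 3: conclusion.}
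  Let $\xi=t/r^2$, $n=\lfloor\xi/3\rfloor$ and $s=t/3+nr^2$. Then $h=t-s$ lies in
  $[t/3,2t/3]$. By~\eqref{E:Restart} and~\eqref{E:Step}--\eqref{E:Out},
  \[
    \rho_t(x,x')\ge e^nM(t/3)\,P_h\one_{B\times B}(x,x')
    \ge C^{-1}e^n(r/R)^{2d}\,e^{-48c'D}\,w_{6c'}(t,x)\,w_{6c'}(t,x').
  \]
  Finally, $e^n(r/R)^{2d}\ge e^{\xi/3-1}\xi^{-d}\ge C^{-1}e^{\xi/4}$.
\end{proof}

\begin{proposition}\label{P:Lower}
  Under Assumption~\ref{A:Low}, for each $\eta>0$ there is $\oC>0$ such that, for
  all $t>0$, $x\in V$ and $x'\in U$,
  \begin{equation}\label{E:Lower}
    \rho_t(x,x')\ge\oC e^{2\oC t\Lambda(a)}\,e^{-\eta\frac{|x-x'|^2}{t}}\,
    w_{c'+\eta}(t,x)\,w_{c'+\eta}(t,x').
  \end{equation}
\end{proposition}

\begin{proof}
  Let $r$ be as in Lemma~\ref{L:Growth}, so that
  $\Lambda(a)=a+A^{2/(2-\beta)}r^{-2}$.

  Suppose first that $r>\kappa(1\wedge\sqrt t)$. Then either $t/r^2<\kappa^{-2}$,
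  or $r>\kappa$ and hence $r^{-2}=r^{-\beta}a/A\le\kappa^{-\beta}a/A$. In both
  cases $t\Lambda(a)\le C(1+at)$, and~\eqref{E:Lower} follows
  from~\eqref{E:Low1}.

  Suppose now that $r\le\kappa(1\wedge\sqrt t)$. Fix $\theta\in(0,1)$ with
  $48c'\theta\le\eta$. H\"older's inequality for the measure $\nu$ gives
  \[
    w_{c'}^{1-\theta}\,w_{6c'}^{\theta}\ge w_{(1-\theta)c'+6\theta c'}\ge w_{c'+\eta}.
  \]
  Multiply the $(1-\theta)$-th power of~\eqref{E:Low1} by the $\theta$-th power
  of~\eqref{E:Low2}. Since $(1-\theta)f_0a+\theta/(4r^2)\ge C^{-1}\Lambda(a)$, we
  obtain~\eqref{E:Lower}.
\end{proof}

\subsection{Proof of Theorem~\ref{T:Corr}}

Part~(i) follows from the Cauchy--Schwarz inequality and~\eqref{E:Lp} with $p=2$.
For part~(ii), we check Assumption~\ref{A:Low} and apply
Proposition~\ref{P:Lower}.

In the Neumann case, take $\phi=1$ and $V=U$. For small $\kappa$, conditions~(a)
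and~(b) are~\eqref{E:GN-lower} and~\eqref{E:Ball}.

In the Dirichlet case, take $\phi=\one_{U_{\eps/2}}$ and $V=U_\eps$. For small
$\kappa=\kappa(\eps)\le\eps/2$, condition~(a) follows from
Proposition~\ref{P:G}(i), and~(b) holds with the ball
$B(x,\kappa R)\subset U_{\eps/2}$. On $U_\eps$ we have
$w_b^\phi\ge e^{-\mu t}J_{b,\eps}$, which gives the stated bound. The bound
remains true when $\oC$ is replaced by $\oC\wedge\eps$. \qed

\section{The case of \texorpdfstring{$C^{1,\alpha}$}{C(1,alpha)}-domains and their products}\label{S:C1a}

We work in the setting of Corollary~\ref{C:Prod}; Theorem~\ref{T:C1a} is the case
$m=1$. Thus
\[
  \Psi=\prod_{i=1}^m\psi_i,\qquad
  \psi_i(t,x)=1\wedge\frac{\varphi_i(x)}{1\wedge\sqrt t},\qquad
  \varphi_i(x)=\Phi_1^{U_i}(x_i).
\]
The heat kernel of $U$ is the product of the heat kernels of the $U_i$. By
Proposition~\ref{P:G}(ii),
\begin{equation}\label{E:Prod}
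  C^{-1}q_{c_2}^\Psi\le G\le Cq_{c_1}^\Psi,\qquad
  C^{-1}\dist(x_i,\partial U_i)\le\varphi_i(x)\le C\dist(x_i,\partial U_i).
\end{equation}

\subsection{A majorant with boundary factors}

\begin{lemma}\label{L:Psi}
  For $0<b<c_1$, the kernel $q_b^\Psi$ is an admissible majorant.
\end{lemma}

\begin{proof}
  By~\eqref{E:Prod}, $G\le Cq_b^\Psi$, so only~\eqref{E:Adm} needs proof. We use
  the notation~\eqref{E:Bridge} and put $X=|z-x|/\sqrt h$ and
  $Z=|z-\zeta|/\sqrt\tau$.

  Fix $i$ and drop it from the notation. By~\eqref{E:Prod},
  $\varphi(z)\le C(\varphi(y)+|z-y|)$. Multiply this by $\psi(s,y)$, which is at
  most $1$ and at most $\varphi(y)/(1\wedge\sqrt s)$. As $U$ is bounded, we get
  $\varphi(z)\psi(s,y)\le C\varphi(y)(1+|z-y|/\sqrt s)$. Dividing by
  $1\wedge\sqrt t$ and using $\psi\le1$ gives
  \begin{equation}\label{E:Swap}
    \psi(t,z)\,\psi(s,y)\le C\big(1+|z-y|/\sqrt s\big)\,\psi(t,y).
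  \end{equation}
  We claim that
  \begin{equation}\label{E:Four}
    \psi(h,x)\,\psi(h,z)\,\psi(s,z)\,\psi(s,y)\le C(1+X+Z)\,\psi(t,x)\,\psi(t,y).
  \end{equation}
  If $s\le h$, then $\psi(h,\cdot)\le\sqrt2\,\psi(t,\cdot)$. Using $\psi(s,z)\le1$
  and~\eqref{E:Swap}, we obtain~\eqref{E:Four} with $|z-y|/\sqrt s$ in place of
  $X+Z$. The identity $h(z-y)=t(z-\zeta)-s(z-x)$ shows that
  \[
    |z-y|/\sqrt s\le\sqrt{t/h}\,Z+\sqrt{s/h}\,X\le\sqrt2\,Z+X,
  \]
  which proves the claim in this case. If $h\le s$, the same argument with $(h,x)$
  and $(s,y)$ interchanged gives~\eqref{E:Four} directly, with the factor $1+X$.

  Now multiply~\eqref{E:Four} over $i$, and write
  $g_{c_1}(h,x-z)=e^{-(c_1-b)X^2}g_b(h,x-z)$. By~\eqref{E:Prod} and
  Lemma~\ref{L:Gauss}(i),
  \[
    G(h,x,z)\,q_b^\Psi(s,z,y)\le
    C(1+X+Z)^me^{-(c_1-b)X^2-bZ^2/2}\;q_b^\Psi(t,x,y)\,g_{b/2}(\tau,z-\zeta).
  \]
  The factor in front of $q_b^\Psi(t,x,y)$ is a bounded function of $X,Z\ge0$.
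\end{proof}

\subsection{Proof of Theorem~\ref{T:C1a} and Corollary~\ref{C:Prod}}

Since $\Psi(t,y)\le(1\wedge t)^{-m/2}\Phi_1(y)$, the function
$w_b^\Psi=e^{-\mu_1t}\Psi J_b^*$ is finite. Lemma~\ref{L:Psi} and
Proposition~\ref{P:Upper} give part~(i); the solution does not depend on $b$
because the iterates do not. Part~(ii) follows by the Cauchy--Schwarz inequality.

For part~(iii), apply Proposition~\ref{P:Lower} with $\phi=\Psi$ and $V=U$.
Condition~(a) is part of~\eqref{E:Prod}. For~(b), take the ball in~\eqref{E:Ball}
and halve its radius. The points of the smaller ball are at distance at least
$\kappa_0R$ from $\partial U$. By~\eqref{E:Prod}, each $\psi_i(t,\cdot)$ is
therefore at least $1\wedge(\kappa_0/C)$ on it. \qed

\subsection{An example with signed initial data}

The following example justifies the last assertion of Remark~\ref{R:Compare}. It
is not used in the proofs above.

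\begin{example}\label{Eg:Signed}
  In the setting of Theorem~\ref{T:C1a}, fix $\lambda$, $\sigma$ and two points
  $x\ne x'$ of $U$, and let $\nu=\delta_x-\delta_{x'}$. Here we let constants
  depend on these choices. By~\eqref{E:Prod}, $J(t,x)J(t,x')\le-C^{-1}t^{-d}$ for
  small $t$. For $t\le1$, \eqref{E:Ito}, \eqref{E:Upper} and Lemma~\ref{L:Key}
  with $\gamma=1/t$ give
  \[
    \big|\E(u(t,x)u(t,x'))-J(t,x)J(t,x')\big|
    \le Ct^{1-\beta/2}\,w_b^\Psi(t,x)\,w_b^\Psi(t,x')\le Ct^{1-\beta/2-d}.
  \]
  Hence $\E(u(t,x)u(t,x'))<0$ for small $t$, so no positive lower bound can hold
  for general signed data.
\end{example}

\end{document}
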